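\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\sweep}{\mathrm{sweep}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Euclidean Capacitated Vehicle Routing in Random Setting:\\ Asymptotic Optimality in Near-Linear Time}
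\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider capacitated vehicle routing with $n$ independent random terminals of unit demand and vehicles of capacity $k$. We give a deterministic $O(n\log n)$-time algorithm whose approximation ratio tends to $1$ almost surely, uniformly in $k$. The result holds in every fixed dimension $d\ge2$, for every bounded distribution that is not singular. For uniform points in a square, it improves on the ratio $1.55$ of Nie and Zhou [ESA 2024] and on the ratio $1+\eps$, for fixed $\eps$, given by a polynomial-time approximation scheme. We also prove an almost sure limit law for the optimal cost in the critical range $k\sim cn^{1/d}$.

Nie and Zhou conjectured that their sweep algorithm achieves every ratio $1+\eps$. We disprove this conjecture, for every position of the depot.
\end{abstract}

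\section{Introduction}

An instance of the \emph{unit-demand capacitated vehicle routing problem (CVRP)} consists of $n$ \emph{terminals}, a \emph{depot} $O$, and an integer \emph{capacity} $k$. A solution is a collection of tours through $O$ that together serve all terminals, no tour serving more than $k$ of them. Its cost is its total length, and $\opt$ denotes the minimum cost. All distances in this paper are Euclidean.

The \emph{random setting}, where the terminals are independent and identically distributed, goes back to Haimovich and Rinnooy Kan~\cite{HR}. For uniform points in the unit square, they showed that \emph{iterated tour partitioning (ITP)}, applied to a near-optimal traveling salesman tour, is asymptotically optimal when $k=o(\sqrt n)$ or $k=\omega(\sqrt n)$. In the first range the cost of reaching the terminals dominates, and in the second the cost of moving between them dominates. In the \emph{critical range} $k=\Theta(\sqrt n)$ the two costs interact.

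For arbitrary $k$, Bompadre, Dror, and Orlin~\cite{BDO} bounded the asymptotic ratio of ITP by $1.995$. Mathieu and Zhou~\cite{MZ} lowered this to $1.915$ and showed that ITP is not asymptotically optimal. Nie and Zhou~\cite{NZ} obtained the ratio $1.55$ with a \emph{sweep algorithm}. It sorts the terminals by polar angle around $O$, forms groups of $Mk$ consecutive terminals, and solves each group almost optimally. They conjectured that for every $\eps>0$ some constant $M$ gives the ratio $1+\eps$ with probability tending to one.

\paragraph{Worst-Case Schemes.}
Sitters~\cite{Sit} gave an approximation scheme for the plane with running time $n^{O_\eps(\log\log n)}$. Very recently, Friggstad, Grandoni, Mousavi, Ren, and Salavatipour~\cite{FGMRS} announced a polynomial-time approximation scheme (PTAS) for the Euclidean CVRP.\footnote{We have not had access to the text of~\cite{FGMRS}. Our comparison is with the announced existence of a PTAS, and our proofs use nothing from it.} A PTAS gives every fixed ratio $1+\eps$, in a time whose exponent may depend on $\eps$. This leaves three questions about the random setting. Can a single fast algorithm have ratio tending to $1$? Does the optimal cost have a limit law in the critical range? Is the sweep conjecture true? We answer all three.

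\subsection{Our Results}

Fix $d\ge2$, and let $\mu$ be a probability measure on $K:=[0,1)^d$. Let $\rho$ be the density of its absolutely continuous part. We assume throughout that $\mu$ is not singular, that is, $\int\rho>0$. Let $v_1,v_2,\dots$ be independent samples from $\mu$, and put
\[V_n:=\{v_1,\dots,v_n\},\qquad N:=n^{1/d},\qquad s:=n^{1-1/d}.\]

\paragraph{Algorithm.}
Algorithm~\ref{alg:main} runs the first few \emph{jobs} from a fixed infinite list and keeps the best result. The main kind of job takes a coarse description of the traffic, called a \emph{plan}, and realizes it by solving many subproblems of constant size. The jobs are defined in Section~\ref{sec:upper}. The algorithm does not need to know $\mu$. We write $\sol$ for the cost of its output.

\begin{algorithm}[h]
\caption{Algorithm for the CVRP in $\R^d$.}\label{alg:main}
\KwIn{$n$ terminals in $K$, depot $O\in\R^d$, capacity $k$}
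\KwOut{a feasible set of tours}
Compute a solution by applying ITP to the tour of (F1) in Section~\ref{sec:prelim}\;
\For{$j\gets1$ \KwTo $\lceil\sqrt{\log n}\,\rceil$}{
Run the $j$-th job, abandoning it after $n\lceil\sqrt{\log n}\,\rceil$ steps\;}
\Return the cheapest solution found\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is deterministic and runs in $O(n\log n)$ time. Almost surely, for every depot $O\in\R^d$, its cost on $V_n$ satisfies
\[\lim_{n\to\infty}\ \max_{1\le k\le n}\frac{\sol}{\opt}=1.\]
\end{theorem}

The next theorem extends the law of Beardwood, Halton, and Hammersley~\cite{BHH} to the critical range. The limit is given by a variational formula (Definition~\ref{def:plan}).

\begin{theorem}\label{thm:limit}
There are deterministic numbers $\Phi(c,O)\in(0,\infty)$, depending on $\mu$, with the following property. Almost surely, for every depot $O$, every $c\in(0,\infty)$, and every sequence of capacities with $k/n^{1/d}\to c$, we have $\opt/n^{1-1/d}\to\Phi(c,O)$.
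\end{theorem}

Let $\sweep(M)$ be the cost of the sweep algorithm when every group is solved \emph{optimally}. This is at most the cost of the algorithm in~\cite{NZ}, so the following theorem disproves the conjecture made there.

\begin{theorem}\label{thm:sweep}
Let $\mu$ be uniform on the unit square. For every depot $O\in\R^2$ there are constants $c,\eps>0$ such that, for $k=\lceil c\sqrt n\rceil$, almost surely
\[\liminf_{n\to\infty}\frac{\sweep(M)}{\opt}\ge1+\eps\]
for every constant $M$, and more generally for every sequence $M=o(\sqrt n)$.
\end{theorem}

\begin{remark}
We obtain no rate of convergence in Theorem~\ref{thm:main}, and the algorithm is not meant to be practical. The constant $\eps$ in Theorem~\ref{thm:sweep} is not explicit, so the exact asymptotic ratio of the sweep algorithm remains open.
\end{remark}

\subsection{Overview of Techniques}

A vehicle that crosses a region can serve terminals on its way. We therefore measure the cost of serving the terminals near a point \emph{while prescribed streams of vehicles pass through}.

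A \emph{network} $G$ is a finite directed multigraph whose vertices are points of $\R^d$ and whose arcs are segments. Its length is $\norm G$. Its \emph{current} $J(G)$ is the vector measure given by arc length times unit direction. Its \emph{boundary} $\partial G$ is the sum of $[\text{head}]-[\text{tail}]$ over all arcs, where $[x]$ is the unit mass at $x$. Connectivity always ignores directions.

For a compactly supported vector measure $J$, let $\partial J$ be the functional $u\mapsto\int\nabla u\cdot dJ$ on $C^1$ functions. Thus $\partial J(G)=\partial G$. We identify an integrable vector field $\phi$ with the measure $\phi\,dx$. The \emph{transport norm} of a functional $\nu$ is
\[W(\nu):=\sup\{\nu(u):u\in C^1,\ |\nabla u|\le1\}.\]
A \emph{state} with $p$ \emph{colors} is a list $z=(\phi_i,q_i)_{i\le p}$, where $\phi_i\in\R^d$ and $q=(q_i)$ is a probability vector. Color $i$ is a stream with flux $\phi_i$ that serves a fraction $q_i$ of the terminals. We write $sz$ for $(s\phi_i,q_i)_{i\le p}$.

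\begin{definition}[effective cost]\label{def:F}
For a cube $Q$, a finite multiset $X$ in $Q$, and a state $z$, let
\[F(X,Q,z):=\inf\sum_{i=1}^p\Big(\norm{G_i}+W\big(\partial G_i-\partial(\phi_i\one_Q)\big)\Big).\]
The infimum is over all partitions $X=X_1\sqcup\dots\sqcup X_p$ obeying the \emph{quotas} $|X_i|\le\lceil q_i|X|\rceil$, and all connected networks $G_i$ in $\overline Q$ having the points of $X_i$ among their vertices. For a Poisson process $X$ of intensity $\rho_0\ge0$ in $[0,L]^d$, put
\[f_L(\rho_0,z):=L^{-d}\,\E F(X,[0,L]^d,z),\qquad f(\rho_0,z):=\lim_{L\to\infty}f_L(\rho_0,z).\]
\end{definition}

\begin{definition}[plan]\label{def:plan}
A \emph{route} is a finite sequence of points that starts and ends at $O$. Its \emph{legs} are its pairs of consecutive points. A \emph{plan} $P$ consists of finitely many routes $\tau$, each with a \emph{rate} $m_\tau\ge0$, and a Borel field of states $z(x)=(\phi_i(x),q_i(x))_i$ on $K$. There is one color $i$ for each leg of each route, and each $\phi_i$ is integrable. If leg $i$ belongs to $\tau$ and goes from $a_i$ to $b_i$, put $\nu_i:=m_\tau([b_i]-[a_i])$.

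The plan has \emph{mesh} $\delta$ if, for each $i$, we have $q_i(x)=0$ for $\mu$-almost every $x$ with $|x-a_i|>\delta$. It is \emph{$c$-feasible} if $\sum_{i\in\tau}\int q_i\,d\mu\le c\,m_\tau$ for each $\tau$. Define
\begin{align*}
\val(P)&:=\int_Kf(\rho(x),z(x))\,dx+\sum_iW(\nu_i-\partial\phi_i),\\
\Phi(c,O)&:=\sup_{\delta>0}\ \inf\{\val(P):P\text{ is $c$-feasible and has mesh }\delta\}.
\end{align*}
\end{definition}

We prove matching bounds in terms of $\Phi$. Both hold on one event $\cE$ of probability one, defined in Lemma~\ref{lem:law}, which does not depend on $O$ or $k$. Let $\rad:=\frac2k\sum_{v\in V_n}|v-O|$, and let $\beta$ be the traveling salesman constant in (F3) below.

\begin{theorem}\label{thm:lower}
On $\cE$, if $k/N\to c\in(0,\infty)$, then $\liminf\opt/s\ge\Phi(c,O)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
On $\cE$, if $k/N\to c\in(0,\infty)$, then $\limsup\sol/s\le\Phi(c,O)$. Moreover, for every sequence of capacities, $\limsup(\sol-\rad)/s\le\beta\int\rho^{1-1/d}$.
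\end{theorem}

These are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Theorems~\ref{thm:main} and~\ref{thm:limit} follow in Section~\ref{sec:main}.

Theorem~\ref{thm:sweep} is proved in Section~\ref{sec:sweep} and rests on a congestion effect. In the plane, a stream of density $t$ adds about $t$ to the effective cost when $t$ is large, but at most $t^{2-o(1)}$ when $t$ is small. So vehicles should leave the depot evenly in all directions and bend later. If the depot is outside the square, they should enter near the closest point. The sweep algorithm can do neither.

\subsection{Related Work}

\paragraph{Euclidean CVRP.}
Quasi-polynomial schemes are due to Das and Mathieu~\cite{DM}, Jayaprakash and Salavatipour~\cite{JS}, and Sitters~\cite{Sit}. Our routes are a version of the \emph{tour types} of Sitters. He showed that it suffices to control the total load of each type, because tours of one type can exchange pieces. Lemma~\ref{lem:balance} is a greedy form of that idea.

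\paragraph{Probabilistic Analyses.}
Solving small cells exactly is Karp's method~\cite{Karp}. We use the subadditivity and concentration arguments of Steele~\cite{Steele} and Rhee~\cite{Rhee93}. Rhee~\cite{Rhee94} found the asymptotics of $\opt$ for fixed $k$. The gain from serving terminals on the way was exploited by Mathieu and Zhou~\cite{MZ}. The sweep heuristic is usually credited to Gillett and Miller~\cite{GM}.

\paragraph{Continuum Limits of Flows.}
Our lower bound uses the blow-up method of Fonseca and M\"uller~\cite{FM}. Gladbach, Maas, and Portinale~\cite{GMP} applied it to nonlinear minimum-cost flows on random graphs. Here we must also handle covering, connectivity, and vehicle capacities. The congestion picture is that of Beckmann~\cite{Beck}. Running a list of jobs under a time limit is in the spirit of Levin's universal search~\cite{Levin}.

\subsection{Notations and Preliminaries}\label{sec:prelim}

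We write $|Q|$ for volume, $|J|$ for the total variation of a measure, and $\norm J:=|J|(\R^d)$. Dyadic cubes are half-open. The letter $C$ denotes constants depending only on $d$ and the number $p$ of colors. Limits in $n$ may be taken along any subsequence. Running times refer to a real RAM with the floor function and roots.

We use the following known facts, where $\tsp$ is the length of a shortest closed tour.
\begin{enumerate}[(F1)]
\item Any $h$ points in a cube of side $\ell$ lie on a closed tour of length at most $C\ell h^{1-1/d}$. It can be found in $O(h)$ time by visiting about $h$ subcubes in snake order.
\item We have $\opt\ge\max\{\rad,\tsp(V_n)\}$. From a tour $T$ through $V_n\cup\{O\}$, ITP computes in linear time a solution of cost at most $\rad+\norm T$~\cite{HR,AG}.
\item Almost surely $\tsp(V_n)/s\to\beta\int\rho^{1-1/d}$, where $\beta>0$ depends only on $d$~\cite{BHH}.
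\end{enumerate}
On measures of total mass zero, $W$ is the earth mover's norm. In particular, it does not increase under a $1$-Lipschitz map. We need three more of its properties.
\begin{enumerate}[(W1)]
\item $W(\partial J)\le\norm J$.
\item If $\nu$ is an integer combination of point masses with total mass zero, some network $H$ has $\partial H=\nu$ and $\norm H=W(\nu)$. This is the integrality of minimum-cost flows.
\item Suppose the measures $\nu_n$ have total mass zero and uniformly bounded supports and total variations. If $\nu_n(u)\to\nu(u)$ for all $u\in C^1$, then $W(\nu_n-\nu)\to0$, by the Arzel\`a--Ascoli theorem.
\end{enumerate}

The next three lemmas are proved in Appendix~\ref{app}. The first says that a few violations of the constraints in Definition~\ref{def:F} are cheap to repair.

\begin{lemma}\label{lem:repair}
Let $Q$ have side $\ell$, and let $h\ge1$. Let $X_1,\dots,X_p$ be disjoint subsets of $X$ that together miss at most $h$ points and satisfy $|X_i|\le q_i|X|+h$. Let $G_i$ be a network in $\overline Q$ with at most $h$ components, having the points of $X_i$ among its vertices. Then
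\[F(X,Q,z)\le\sum_i\Big(\norm{G_i}+W\big(\partial G_i-\partial(\phi_i\one_Q)\big)\Big)+C\ell h^{1-1/d}.\]
\end{lemma}

\begin{lemma}\label{lem:f}
The limit $f$ exists and has the following properties.
\begin{enumerate}[(a)]
\item It is unchanged when one rotation is applied to all $\phi_i$.
\item $|f(\rho_0,z)-f(\rho_0',z')|\le\sum_i|\phi_i-\phi_i'|+C|\rho_0-\rho_0'|^{1-1/d}+C(\rho_0|q-q'|)^{1-1/d}$.
\item $\sum_i|\phi_i|\le f(\rho_0,z)\le\sum_i|\phi_i|+C\rho_0^{1-1/d}$.
\item For $p=1$, we have $f(\rho_0,(0,1))=\beta\rho_0^{1-1/d}$, and $t\mapsto f(\rho_0,(t\e_1,1))$ is convex on $\R$.
\end{enumerate}
\end{lemma}

For an integer $L\ge2$, the \emph{$L$-cells} are the dyadic cubes in $K$ whose side $\ell$ satisfies $L/2<N\ell\le L$. There are at most $2^dn/L^d$ of them. Put
\[\err(Q,\rho_0):=|Q|\,\big(|\mu-\rho_0\,dx|(Q)/|Q|\big)^{1-1/d}.\]

\begin{lemma}\label{lem:law}
There is an event $\cE$ of probability one on which the limit in (F3) holds and every dyadic cube $Q\subseteq K$ satisfies the following.
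\begin{enumerate}[(a)]
\item $|V_n\cap Q|/n\to\mu(Q)$, and $Q$ contains no terminal if $\mu(Q)=0$.
\item For every state $z$ and every $\rho_0\ge0$,
\[\liminf_n\tfrac1sF(V_n\cap Q,Q,sz)\ge|Q|f(\rho_0,z)-C\,\err(Q,\rho_0).\]
\item For every rational state $z$, summing over the $L$-cells $Y\subseteq Q$,
\[\limsup_{L\to\infty}\ \limsup_n\ \frac1s\sum_YF(V_n\cap Y,Y,sz)\le\int_Qf(\rho(x),z)\,dx.\]
\end{enumerate}
\end{lemma}

By (a), the empirical measure of $V_n$ converges weakly to $\mu$ on $\cE$.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We first bound the length of any colored family of paths that covers the terminals.

\begin{lemma}\label{lem:blowup}
Assume $\cE$ and fix $p$. For each $n$, let $V_n=V_{n,1}\sqcup\dots\sqcup V_{n,p}$. Let $\Gamma_{n,i}$ be a family of $O(s)$ directed polygonal paths in a fixed bounded set, of total length $O(s)$, having the points of $V_{n,i}$ among their vertices. Then every subsequence has a further subsequence along which:
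\begin{enumerate}[(i)]
\item $J(\Gamma_{n,i})/s$ converges weakly to a vector measure $J_i$;
\item $|V_{n,i}\cap Q|/n\to\int_Qq_i\,d\mu$ for all dyadic $Q$, where $q(x)$ is a field of probability vectors;
\item if $\phi_i$ is the density on $K$ of the absolutely continuous part of $J_i$, extended by zero outside $K$, and $z=(\phi_i,q_i)_i$, then
\[\lim\frac1s\sum_i\norm{\Gamma_{n,i}}\ge\int_Kf(\rho(x),z(x))\,dx+\sum_i\norm{J_i-\phi_i}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness, we may assume that (i) holds and that the limits in (ii) exist. We may also assume that the total arc length measure, divided by $s$, converges weakly to a measure $\lambda$. Then $\sum_i|J_i|\le\lambda$. The limits in (ii) are additive in $Q$ and sum to $\mu(Q)$. Hence martingale convergence provides the functions $q_i$.

Fix a dyadic cube $Q$ and constant vectors $\psi_i$. Let $\bar q$ be the $\mu$-average of $q$ on $Q$, chosen arbitrarily if $\mu(Q)=0$. Given $\eta>0$, cut the paths into $O(s/\eta)$ pieces of length at most $\eta$. Let $G_{n,i}$ consist of the pieces of color $i$ that meet $\overline Q$. They lie in the closed $\eta$-neighborhood $Q^\eta$ of $Q$.

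Along a further subsequence, $J(G_{n,i})/s$ converges to some $J_i'$. This measure agrees with $J_i$ on the interior $Q^\circ$, and $\sum_i|J_i'|\le\lambda|_{Q^\eta}$. The measures $\partial G_{n,i}/s$ have total variation $O(1/\eta)$. So (W3) and (W1) give
\[\lim_n\sum_iW\big(\partial G_{n,i}/s-\partial(\psi_i\one_Q)\big)\le\sum_i|J_i-\psi_i\,dx|(Q^\circ)+\lambda(Q^\eta\setminus Q^\circ).\]
Project all vertices of $G_{n,i}$ onto $\overline Q$. This increases neither the lengths nor these transport norms. Lemma~\ref{lem:repair} now applies to $V_n\cap Q$ and the state $s(\psi_i,\bar q_i)_i$, with $h=o(n)$, so its error term is $o(s)$. Combining it with Lemma~\ref{lem:law}(b) and letting $\eta\to0$, we obtain, for every $\rho_0\ge0$,
\begin{equation}\label{eq:blowup}
|Q|\,f\big(\rho_0,(\psi_i,\bar q_i)_i\big)\le\lambda(\overline Q)+\lambda(\overline Q\setminus Q^\circ)+\sum_i|J_i-\psi_i\,dx|(\overline Q)+C\,\err(Q,\rho_0).
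\end{equation}

Let $Q$ shrink to a point $x$, take $\rho_0=\rho(x)$ and $\psi_i=\phi_i(x)$, and divide by $|Q|$. We apply the differentiation theorem for measures~\cite[Chapter 7]{Rudin}. For almost every $x$, the first term on the right tends to the density $\lambda^a(x)$ of the absolutely continuous part of $\lambda$, and the other terms tend to zero. Also $\bar q\to q(x)$ for almost every $x$ with $\rho(x)>0$. When $\rho(x)=0$, the function $f$ does not depend on $q$. By Lemma~\ref{lem:f}(b), we get $f(\rho(x),z(x))\le\lambda^a(x)$ almost everywhere in $K$.

Let $Z$ be a Lebesgue-null set carrying the singular parts of all $J_i$. Then $\lambda(K\setminus Z)\ge\int_Kf(\rho,z)\,dx$. The rest of $\lambda$ has mass at least $\sum_i|J_i|(K^c\cup Z)=\sum_i\norm{J_i-\phi_i}$. This proves (iii).
\end{proof}

We now prove the theorem. By (F1) and (F2), $\opt=O(s)$. Pass to a subsequence along which $\opt/s$ tends to its limit inferior. Let $D$ be the diameter of $K\cup\{O\}$, and fix $\delta\in(0,1)$. We modify an optimal solution in three steps.

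First, concatenate pairs of tours that each serve at most $k/2$ terminals, until at most $2n/k+1=O(s)$ tours remain. Second, cut each tour after every $1/\delta$ units of length, and join the new ends to $O$. There are at most $\delta\,\opt$ cuts, each costing at most $2D$. Every tour now has length at most $1/\delta+2D$.

Third, cut every tour into the same number $t=t(\delta,D)$ of pieces, each of length at most $\delta/2$. Fix a finite $\frac{\delta}{2t}$-net of the ball of radius $D$ around $O$. At each inner breakpoint, add a detour to a nearest point of the net, and move the breakpoint there. This costs at most $\delta$ per tour.

The total cost is now $\opt+O(\delta s)$, with a constant independent of $\delta$. The breakpoints of each tour form a route from a finite set that does not depend on $n$. Let $n_\tau$ tours follow the route $\tau$. We may assume that $n_\tau/s\to m_\tau$.

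For a leg $i$ of $\tau$, let $\Gamma_{n,i}$ be the $n_\tau$ corresponding pieces, and let $V_{n,i}$ be the terminals they serve. Lemma~\ref{lem:blowup} provides a field $z(x)$, and hence a plan $P$. All of $V_{n,i}$ lies within distance $\delta$ of $a_i$, so $P$ has mesh $\delta$. Dividing $\sum_{i\in\tau}|V_{n,i}|\le kn_\tau$ by $n=Ns$ shows that $P$ is $c$-feasible. Since $\partial\Gamma_{n,i}=n_\tau([b_i]-[a_i])$, we have $\partial J_i=\nu_i$. Thus $W(\nu_i-\partial\phi_i)\le\norm{J_i-\phi_i}$ by (W1), and Lemma~\ref{lem:blowup}(iii) gives
\[\val(P)\le\liminf\opt/s+O(\delta).\]
Letting $\delta\to0$ proves the theorem.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The following lemma turns a bound on the total load of a route into a bound for each tour.

\begin{lemma}\label{lem:balance}
Let $1\le B<k$ and $m\ge1$ be integers. Suppose that, for each leg $i$ of a route, we have $m$ paths from $a_i$ to $b_i$. Suppose that these paths have total length $\Lambda$ and serve a set $U$ of terminals, each exactly once. Put $m':=\max\{m,\lceil|U|/(k-B)\rceil\}$. Then we can construct $m'$ feasible tours serving $U$. If every terminal served on leg $i$ is within distance $\delta$ of $a_i$, their cost is at most
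\[\frac{m'}m\Lambda+\frac{2\delta|U|}B.\]
\end{lemma}

\begin{proof}
Add $m'-m$ straight segments to each leg. This multiplies the length by at most $m'/m$. While a path of leg $i$ serves more than $B$ terminals, return to $a_i$ after its first $B$ terminals, and split off the resulting loop. This happens at most $|U|/B$ times and costs at most $2\delta$ each time. Every path and loop now has load at most $B$.

Build $m'$ tours leg by leg. For each leg, give the $j$-th heaviest path to the $j$-th lightest partial tour. Then insert each loop of the leg, at $a_i$, into a currently lightest tour. We claim that the loads of any two tours always differ by at most $B$. In a matching step, the new difference is a sum of two numbers of opposite signs, each of absolute value at most $B$. Inserting a loop into a lightest tour also preserves the claim. The final average load is at most $k-B$, so no load exceeds $k$.
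\end{proof}

\subsection{The Jobs}

A plan is \emph{simple} if its rates are positive rationals, its route points other than $O$ are rational, and $z(x)$ is rational and constant on each dyadic cube of some fixed side. We call these cubes \emph{blocks}. The jobs are $\textsc{Tour}(L)$ and $\textsc{Build}(P,\delta,L)$, where $P$ is a simple plan, $\delta\in(0,1)$ is rational, and $L\ge2$ is an integer. Treating $O$ as a symbol, each job has a finite description. We fix a computable enumeration of them.

We describe $\textsc{Build}(P,\delta,L)$ and bound its cost along the way. Constants in $O_P(\cdot)$ depend on $P$ and the depot, but not on $L$ or $n$. Let $\ell$ be the side of the $L$-cells, and let $B:=\lceil\sqrt\delta\,k\rceil$. The job stops without output if $B\ge k$ or if the cells are larger than the blocks.

\paragraph{Step 1: Ports.}
For a cell $Y$ and a color $i$, the measure $s\,\partial(\phi_i\one_Y)$ is uniform on each facet of $Y$ and has total variation $O_P(L^{d-1})$. Split each facet into $u^{d-1}$ equal cubes, where $u:=\lceil\sqrt L\rceil$. Move the mass of each small cube to its center and round it toward zero. This gives an integer measure $\pi_{Y,i}$ of total mass zero, and
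\begin{equation}\label{eq:ports}
W\big(\pi_{Y,i}-s\,\partial(\phi_i\one_Y)\big)=O_P\big(L^{d-1}\ell/u+u^{d-1}\ell\big)=O_P\big(s|Y|L^{-1/2}\big).
\end{equation}
Call the negative units of $\pi_{Y,i}$ \emph{sources} and the positive units \emph{sinks}. Add one more source and one more sink, both at a fixed corner of $Y$.

\paragraph{Step 2: Cells.}
Let $X:=V_n\cap Y$, and suppose first that $|X|\le L^{d+1}$. Consider all colorings of $X$ that obey the quotas. For each color, consider all systems of paths that pair its sources with its sinks and have exactly the terminals of that color as inner vertices. Find the shortest choice by exhaustive search. Its length is at most
\begin{equation}\label{eq:cell}
F(X,Y,sz)+O_P\big(s|Y|L^{-1/2}\big).
\end{equation}
To see this, take any networks $G_i$ allowed in Definition~\ref{def:F}. By (W2), add arcs of total length $W(\pi_{Y,i}-\partial G_i)$ to make the boundary equal to $\pi_{Y,i}$. Join the corner to $G_i$ by two opposite arcs. Add an auxiliary vertex with an arc to each source and an arc from each sink. Its component is Eulerian and contains $G_i$. Splitting an Euler circuit at the auxiliary vertex and shortcutting gives a system of paths as required. Now \eqref{eq:cell} follows from \eqref{eq:ports}.

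If $|X|>L^{d+1}$, run the search with no terminals. Then color $X$ in any way that obeys the quotas, and add a closed tour from (F1) for each color. Since $F(\emptyset,Y,sz)\le F(X,Y,sz)$, this costs at most \eqref{eq:cell} plus $C\ell|X|^{1-1/d}$. There are at most $n/L^{d+1}$ such cells. By H\"older's inequality, their extra costs sum to at most $C\ell(n/L^{d+1})^{1/d}s\le CsL^{-1/d}$.

\paragraph{Step 3: Gluing.}
Put $n_\tau:=\lceil m_\tau s\rceil$. For a leg $i$ of $\tau$, let
\[\Delta_i:=n_\tau([b_i]-[a_i])-\sum_Y\pi_{Y,i}.\]
The ports cancel on facets shared by two cells of the same block, so $\norm{\Delta_i}=O_P(s)$. By \eqref{eq:ports},
\[W(\Delta_i)\le sW(\nu_i-\partial\phi_i)+O_P(sL^{-1/2}+1).\]
Join each unit of $\Delta_i$ by an arc to a nearest point of $L^{-1}\mathbb Z^d$, and solve the transportation problem among these grid points exactly. This gives a network with boundary $\Delta_i$, with $O_P(s)$ arcs, and of length at most $W(\Delta_i)+O_P(s/L)$. Add it to the paths of color $i$.

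Step 2 produced $O_P(n/L)$ paths. Using (F1), add a closed tour through $a_i$ and one vertex of each such path of color $i$. This costs $O_P(sL^{-1/2}+1)$.

The network of color $i$ now has boundary $n_\tau([b_i]-[a_i])$, and all its terminals are in the component of $a_i$. Add $n_\tau$ auxiliary arcs from $b_i$ to $a_i$, take an Euler circuit of this component, and delete the auxiliary arcs. After shortcutting, we have $n_\tau$ paths from $a_i$ to $b_i$ that serve the terminals of color $i$. Over all colors, their length is at most
\begin{equation}\label{eq:total}
\sum_YF(V_n\cap Y,Y,sz)+s\sum_iW(\nu_i-\partial\phi_i)+O_P(sL^{-1/d}+1).
\end{equation}

\paragraph{Step 4: Balancing.}
Apply Lemma~\ref{lem:balance} to each route. The result is always feasible.

\medskip
Suppose that the job is fixed and $k=\Theta(N)$. Each search in Step 2 takes constant time. Each transportation problem has $O(s)$ units and a bounded number of points. Step 4 sorts and assigns $O(s)$ pieces. Hence the job takes $O(n)$ time.

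The job $\textsc{Tour}(L)$ is Karp's algorithm followed by ITP. It runs Step 2 with one color and zero flux, which gives closed tours in the cells. It joins them to each other and to $O$ using (F1), shortcuts, and applies ITP. For fixed $L$, it takes $O(n)$ time for every $k$.

\subsection{Analysis}

A fixed job that takes $O(n)$ time is completed by Algorithm~\ref{alg:main} for all large $n$. By (F2), the cost of $\textsc{Tour}(L)$ is at most
\[\rad+\sum_YF(V_n\cap Y,Y,(0,1))+O(sL^{-1/d}+1).\]
Letting $n\to\infty$ and then $L\to\infty$, the second claim of Theorem~\ref{thm:upper} follows from Lemma~\ref{lem:law}(c) and Lemma~\ref{lem:f}(d).

For the first claim, we may assume that $\Phi:=\Phi(c,O)$ is finite. Fix a rational $\delta\in(0,1)$, and take a $c$-feasible plan of mesh $\delta/2$ and value at most $\Phi+\delta$. Replace each $\phi_i$ by its Lebesgue averages, and $q$ by its $\mu$-averages, on small dyadic cubes. On $\mu$-null cubes, choose $q$ arbitrarily. These averages converge in $L^1(dx)$ and $L^1(\mu)$ respectively. Next perturb the data to rational values, keeping the zeros of $q$, and raise the rates slightly to preserve feasibility.

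By Lemma~\ref{lem:f}(b) and (W1), we obtain a simple $c$-feasible plan $P$ with $\val(P)\le\Phi+2\delta$. Moreover, every block of positive $\mu$-measure on which $q_i>0$ lies within distance $\delta$ of $a_i$. So in $\textsc{Build}(P,\delta,L)$, every terminal of color $i$ is within distance $\delta$ of $a_i$.

Let $\eps_L$ denote quantities that tend to zero as $L\to\infty$, for this $P$. By Lemma~\ref{lem:law}(c), the length \eqref{eq:total} is at most $(\val(P)+\eps_L)s$ for large $n$. Rounding the quotas adds at most one terminal per cell and color. By Lemma~\ref{lem:law}(a) and feasibility, the route $\tau$ therefore serves at most $(cm_\tau+\eps_L)n$ terminals. Since $m_\tau>0$, this is at most $(1+\eps_L)kn_\tau$ for large $n$. Lemma~\ref{lem:balance} now gives
\[\limsup_n\frac{\sol}s\le\frac{1+\eps_L}{1-\sqrt\delta}\,(\Phi+2\delta+\eps_L)+\frac{2\sqrt\delta}c.\]
Let $L\to\infty$ and then $\delta\to0$.

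\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:limit}}\label{sec:main}

Assume $\cE$, and fix $O$. If $k/N\to c\in(0,\infty)$, then Theorems~\ref{thm:lower} and~\ref{thm:upper} give
\[\Phi(c,O)\le\liminf\frac{\opt}s\le\limsup\frac{\sol}s\le\Phi(c,O).\]
Since $\opt\le\sol$, both $\opt/s$ and $\sol/s$ converge to $\Phi(c,O)$. By (F1)--(F3), this number is finite and positive. This proves Theorem~\ref{thm:limit}.

The time bound in Theorem~\ref{thm:main} is enforced by the algorithm. Suppose that the ratio stays above $1+\eps$ along some subsequence, for some choice of capacities. We may assume that $k/N\to c\in[0,\infty]$. The case $0<c<\infty$ has just been excluded. For the other cases, note that $\rad\sim\frac{2n}k\int|x-O|\,d\mu$, and that the integral is positive. We use the second claim of Theorem~\ref{thm:upper}.

If $c=0$, then $s=o(\rad)$, so $\sol\le(1+o(1))\rad$. If $c=\infty$, then $\rad=o(s)$, so $\sol\le(1+o(1))\tsp(V_n)$ by (F3). In both cases (F2) gives $\sol/\opt\to1$, a contradiction.

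\section{Proof of Theorem~\ref{thm:sweep}}\label{sec:sweep}

In this section $d=2$, the measure $\mu$ is uniform, and $k=\lceil c\sqrt n\rceil$. Define
\[g(t):=f(1,(t\e_1,1))-\beta,\qquad I(a):=\int_a^\infty\frac{g(t)}{t^3}\,dt.\]
By Lemma~\ref{lem:f}, we have $f(1,(\phi,1))=\beta+g(|\phi|)$ for every vector $\phi$. The function $g$ is even, convex, and $1$-Lipschitz, with $g(0)=0$ and $g(t)\ge t-\beta$. So $g$ is nondecreasing on $[0,\infty)$, and $I$ is finite, positive, and nonincreasing on $(0,\infty)$. Substituting $t=w/r$ gives
\begin{equation}\label{eq:subst}
\int_0^{r_0}g(w/r)\,r\,dr=w^2I(w/r_0).
\end{equation}

Let $O'$ be the point of $[0,1]^2$ closest to $O$. Let $\Theta$ be the interval of directions pointing from $O'$ into the square. For $\theta\in\Theta$, let $R(\theta)$ be the length of the part of the corresponding ray inside the square. The function $R$ is continuous, bounded away from zero, and not constant, and $\int_\Theta R^2=2$.

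If $O$ is outside the square, let $R_0(\theta)$ be the distance at which the ray from $O$ in direction $\theta$ enters the square. This function is continuous on the closed interval of directions that meet the square. Its mean $\overline R_0:=\int_KR_0(\theta(x))\,dx$ is strictly greater than $|O-O'|$. Here $\theta(x)$ is the polar angle of $x$ around $O$.

Call a sequence of solutions \emph{narrow} if each tour lies in a wedge with apex $O$ and angle at most $\alpha_n$, where $\alpha_n\to0$. The proof uses three lemmas, which are proved in Sections~\ref{sec:quad}--\ref{sec:narrow}.

\begin{lemma}\label{lem:quad}
For $0<t<1$, we have $g(t)\le\big(12\sqrt{\log(1/t)}+5\big)\,t^2$.
\end{lemma}

\begin{lemma}\label{lem:bent}
There is $C_0=C_0(O)$ with the following property. For every sufficiently small $r_0>0$, there is $A\ge1$ such that, with $\kappa:=1+C_0r_0^2$, for all $c>0$,
\[\Phi(c,O)\le\beta+\frac{2\kappa}c|O-O'|+\frac{4\kappa^2}{|\Theta|c^2}\,I\Big(\frac{2\kappa}{|\Theta|c\,r_0}\Big)+g\Big(\frac Ac\Big).\]
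\end{lemma}

\begin{lemma}\label{lem:narrow}
On $\cE$, the costs of any narrow sequence of solutions satisfy
\[\liminf\frac{\mathrm{cost}}{\sqrt n}\ge
\begin{cases}\beta+2\overline R_0/c&\text{if }O\notin[0,1]^2,\\[1mm]
\beta+\int_\Theta w(\theta)^2I\big(w(\theta)/r_0\big)\,d\theta&\text{if }O\in[0,1]^2.\end{cases}\]
In the second case, $r_0\in(0,\min R)$ is arbitrary and $w:=(R^2-r_0^2)/c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
Each group of the sweep has at most $Mk=o(n)$ terminals. By weak convergence of the empirical measure, these span an angle $o(1)$, uniformly over the groups. The only possible exception is one group that straddles the directions in which there is no part of the square. Split that group into its two narrow parts, and serve them by ITP at cost $O(\sqrt{Mk}+M)=o(\sqrt n)$. Thus the bounds of Lemma~\ref{lem:narrow} apply to $\sweep(M)$.

By Theorem~\ref{thm:limit}, it remains to find $r_0$ and $c$ for which the bound in Lemma~\ref{lem:bent} is strictly smaller than the bound in Lemma~\ref{lem:narrow}. By Lemma~\ref{lem:quad}, $I(a)=O(\log^{3/2}(1/a))$ as $a\to0$.

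Suppose that $O$ is outside the square. Choose $r_0$ so that $\kappa|O-O'|<\overline R_0$. The last two terms in Lemma~\ref{lem:bent} are $o(1/c)$, so every sufficiently large $c$ works.

Suppose now that $O=O'$. Since $R$ is not constant, the Cauchy--Schwarz inequality gives $\int_\Theta R^4>4/|\Theta|$. Choose $r_0$ so small that
\[S_1:=\int_\Theta(R^2-r_0^2)^2\,d\theta\ >\ S_2:=\frac{4\kappa^2}{|\Theta|}.\]
Choose $\Lambda\ge2A$ with $\Lambda\ge\max R^2/r_0$ and $1/\Lambda\le2\kappa/(|\Theta|r_0)$. Put $I_-:=I(\Lambda/c)$ and $I_+:=I(1/(\Lambda c))$. The bound in Lemma~\ref{lem:narrow} is at least $\beta+S_1I_-/c^2$. Since $g$ is nondecreasing,
\[\frac{3c^2}{8A^2}\,g(A/c)\le I(A/c)-I(2A/c)\le I_+-I_-.\]
So the bound in Lemma~\ref{lem:bent} is at most
\[\beta+\frac1{c^2}\Big(S_2I_++\frac{8A^2}3(I_+-I_-)\Big).\]
Finally, $\liminf_{c\to\infty}I_+/I_-=1$, since otherwise $I(a)$ would grow at least like a positive power of $1/a$. For a value of $c$ with $I_+/I_-$ close enough to $1$, the inequality $S_1>S_2$ gives the required gap.
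\end{proof}

\subsection{Proof of Lemma~\ref{lem:quad}}\label{sec:quad}

We route a stream across the square by reusing the edges of an optimal traveling salesman tour $T$ on $V_n$. Orient $T$, and let $m:=\lceil t\sqrt n/2\rceil$. For $j=1,2$, let $S_j^0$ and $S_j^1$ be the sides $x_j=0$ and $x_j=1$ of the square.

Consider the following flow problem, whose nodes are the terminals, $S_j^0$, and $S_j^1$. Each arc of $T$ is a \emph{free} arc, with capacity $1$ and cost $0$. In addition, each ordered pair of nodes is joined by a \emph{paid} arc of infinite capacity, whose cost is their distance as sets. Let $\omega_j\le m$ be the minimum cost of sending $m$ units from $S_j^0$ to $S_j^1$.

\paragraph{The cost is at least $g(t)$.}
Take an optimal flow that is integral and acyclic. Keep the free arcs that it uses, and reverse all other arcs of $T$. For each unit of flow on a paid arc, add two copies of a shortest segment realizing that arc. The resulting network has length $\norm T+2\omega_j$. It is balanced at every terminal, and all terminals lie in one component. So it splits into $2m$ paths from $S_j^0$ to $S_j^1$ and at most one closed path.

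Apply Lemma~\ref{lem:blowup} with one color. The limit current satisfies $\int\e_j\cdot dJ=t$, so $\int|\phi|+\norm{J-\phi}\ge t$. By Jensen's inequality, and because $g$ is nondecreasing and $1$-Lipschitz,
\[\int_Kg(|\phi|)\,dx+\norm{J-\phi}\ge g(t).\]
Since $\norm T/\sqrt n\to\beta$, it follows that on $\cE$
\begin{equation}\label{eq:omega}
\liminf2\omega_j/\sqrt n\ge g(t)\qquad(j=1,2).
\end{equation}

\paragraph{One of the two costs is small.}
Linear programming duality gives a potential $u_j$ on the nodes that is $1$-Lipschitz for the paid costs. Normalize it so that $u_j(S_j^0)=0$, and put $\gamma_j:=u_j(S_j^1)$. Then
\[\omega_j=m\gamma_j-\sum_{xy\in T}(u_j(y)-u_j(x))_+=m\gamma_j-\tfrac12\sum_{xy\in T}|u_j(y)-u_j(x)|,\]
where the second equality holds because $T$ is a cycle. Since $\omega_j\ge0$, we have $\gamma_j\ge0$, and the last sum is at most $2m\gamma_j$.

Extend $u_j$ to a $1$-Lipschitz function on the square, and let $U:=(u_1,u_2)$. This map is $\sqrt2$-Lipschitz. The Poincar\'e--Miranda theorem~\cite{Kulpa} says that a continuous map of the square has a zero if its $j$-th coordinate is nonpositive on $S_j^0$ and nonnegative on $S_j^1$ for $j=1,2$. Hence the image of $U$ contains $[0,\gamma_1]\times[0,\gamma_2]$.

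Put $b:=2\sqrt{\log(1/t)}$ and $r:=b/\sqrt n$. Let $Z$ be the set of points of the square at distance more than $r$ from $V_n$. The image of $Z$ has area at most $2|Z|$. The rest of the square is mapped to within distance $\sqrt2\,r$ of the closed polygon through the images of the terminals, taken in the order of $T$. This polygon has length at most $2m(\gamma_1+\gamma_2)$. Comparing areas,
\[\gamma_1\gamma_2\le2\sqrt2\,r\cdot2m(\gamma_1+\gamma_2)+2\pi r^2+2|Z|.\]
For large $n$, we have $\E|Z|\le(1-\pi r^2/4)^n\le t^2$. By Fatou's lemma, some outcome in $\cE$ has $|Z|\le2t^2$ for infinitely many $n$. For all large such $n$,
\[\gamma_1\gamma_2\le3bt(\gamma_1+\gamma_2)+5t^2,\]
which implies $\min\{\gamma_1,\gamma_2\}\le(6b+5)t$. Since $\omega_j\le m\gamma_j$, inequality \eqref{eq:omega} gives $g(t)\le(6b+5)t^2$.

\subsection{Proof of Lemma~\ref{lem:bent}}\label{sec:bent}

We fill the square with curves that leave $O'$ with uniform traffic and then bend back to the rays. Assume that $2r_0<\min R$. Let $H\colon\Theta\to\Theta$ be the increasing bijection with $H'=|\Theta|R^2/2$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. Put
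\[H_r(\theta):=\chi(r)H(\theta)+(1-\chi(r))\theta,\qquad\Psi(r,\theta):=O'+r\big(\cos H_r(\theta),\sin H_r(\theta)\big),\]
for $\theta\in\Theta$ and $0\le r\le R(\theta)$. Up to a null set, $\Psi$ is a bijection onto the square, with Jacobian $rH_r'(\theta)$. The derivative $H_r'$ lies between two positive constants that do not depend on $r_0$, and it equals $1$ for $r\ge2r_0$. So for a suitable $C_0$,
\begin{equation}\label{eq:area}
\int_0^{R(\theta)}rH_r'(\theta)\,dr\le\tfrac12\kappa R(\theta)^2.
\end{equation}
Give the curve $\Psi(\cdot,\theta)$ the weight $\kappa R(\theta)^2d\theta/c$. The superposition of these curves is the field
\[\phi(\Psi(r,\theta)):=\frac{\kappa R(\theta)^2}c\cdot\frac{\partial_r\Psi(r,\theta)}{rH_r'(\theta)}.\]
For $r\le r_0$, we have $|\phi|=2\kappa/(|\Theta|cr)$. Elsewhere $|\phi|\le A/c$, for some $A\ge1$ independent of $c$. By \eqref{eq:subst}, the integral $\int_Kg(|\phi|)$ is at most the sum of the last two terms in the lemma.

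It remains to turn $\phi$ into plans. Fix integers $h$ and $t$. Split $\Theta$ into $2h$ consecutive intervals of equal weight $m:=\kappa/(hc)$, and choose one curve in each interval. Cut every curve into $t$ pieces, at the values $r=jR(\theta)/t$. Each pair consisting of an interval and a piece number then sweeps out a region of the square.

Pair up consecutive intervals, and make one route of rate $m$ for each pair. It goes from $O$ to $O'$ and out through the breakpoints of the first chosen curve. It then crosses to the end of the second chosen curve, and returns through its breakpoints to $O'$ and $O$. On the region of an outward or returning leg $i$, set $q_i=1$ and $\phi_i=\phi$ or $\phi_i=-\phi$ respectively. All other entries of the state are zero there.

By \eqref{eq:area}, each route serves an area of at most $cm$, so the plan is $c$-feasible. Its mesh is arbitrarily small when $t$ and $h$ are large. Unused colors cost nothing in Definition~\ref{def:F}, so the integral in its value is at most $\beta+\int_Kg(|\phi|)$. The legs between $O$ and $O'$ contribute $2hm|O-O'|=2\kappa|O-O'|/c$.

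For an outward or returning leg, $\partial\phi_i$ is the weighted integral of $[\text{end}]-[\text{start}]$ over the pieces in its region. As $h\to\infty$ with $t$ fixed, these endpoints approach $b_i$ and $a_i$ uniformly. So $W(\nu_i-\partial\phi_i)=o(m)$, and the same bound holds for the crossing legs. There are $O(ht)$ legs and $m=O(1/h)$, so these terms sum to $o(1)$. The lemma follows.

\subsection{Proof of Lemma~\ref{lem:narrow}}\label{sec:narrow}

We may assume that the tours are polygons through the depot and their terminals. Pass to a subsequence attaining the limit inferior. We may assume that the cost is $O(\sqrt n)$.

Suppose that $O$ is outside the square. Then there are $O(\sqrt n)$ tours. Remove from each tour its two edges at the depot. By Lemma~\ref{lem:blowup} and $g\ge0$, the remaining paths have length at least $(\beta-o(1))\sqrt n$. By narrowness, a removed edge has length at least $R_0(\theta(v))-o(1)$ for every terminal $v$ of its tour. So the removed edges have total length at least
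\[\frac2k\sum_{v\in V_n}R_0(\theta(v))-o(\sqrt n)=\Big(\frac{2\overline R_0}c-o(1)\Big)\sqrt n.\]

Suppose now that $O\in[0,1]^2$. Call a tour \emph{long} if it serves a terminal at distance more than $r_0$ from $O$. There are $O(\sqrt n)$ long tours. Cut each one at such a terminal, and orient both halves away from $O$. Concatenate the other tours into one closed path. Apply Lemma~\ref{lem:blowup} with one color, obtaining $J$ and $\phi$.

Use polar coordinates around $O$, with radial unit vector $\e_r$. Let $\xi(r)\ge0$ be continuous with compact support in $(0,r_0)$, and let $\zeta(\theta)\ge0$ be continuous on the circle. We integrate the field $\xi(r)\zeta(\theta)\e_r$ along our paths. By narrowness, we may treat $\zeta$ as constant on each tour, with a total error of $o(\sqrt n)$. A long tour in direction $\theta$ then contributes $2\zeta(\theta)\int\xi$, and every other tour contributes zero. Each tour serves at most $k$ terminals, so
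\[\int\xi\zeta\,\e_r\cdot dJ\ge\frac2c\Big(\int\xi\Big)\int_{\{x\in K:\,|x-O|>r_0\}}\zeta(\theta(x))\,dx=\Big(\int\xi\Big)\int_\Theta\zeta w\,d\theta.\]
Sums of such products approximate every nonnegative continuous test function in the punctured disk. Hence $\e_r\cdot J\ge\frac{w(\theta)}r\,dx$ on the part of the square where $0<r<r_0$. It follows that $|\phi|\ge w(\theta)/r$ almost everywhere there. Lemma~\ref{lem:blowup}(iii), the monotonicity of $g$, and \eqref{eq:subst} finish the proof.

\appendix
\section{Proofs of Lemmas~\ref{lem:repair}, \ref{lem:f}, and~\ref{lem:law}}\label{app}

\subsection{Proof of Lemma~\ref{lem:repair}}

Remove at most $h$ points from each $X_i$ so that the quotas hold. The quotas sum to at least $|X|$, so the at most $(p+1)h$ uncolored points can be colored within them. For each color, use (F1) to add one directed closed tour through its new points and one vertex of each component. This makes the network connected and leaves its boundary unchanged. \qed

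\medskip
We record two consequences, for a cube $Q$ of side $\ell$:
\begin{align}
|F(X,Q,z)-F(X',Q,z)|&\le C\ell\,|X\triangle X'|^{1-1/d},\label{eq:smooth}\\
|F(X,Q,z)-F(X,Q,z')|&\le|Q|\sum_i|\phi_i-\phi_i'|+C\ell\,\big(|q-q'|\,|X|+1\big)^{1-1/d}.\label{eq:state}
\end{align}
Both follow by reusing the same networks and applying the lemma. The second also uses (W1).

\subsection{Proof of Lemma~\ref{lem:f}}

The upper bound in (c) holds for every $f_L$. Indeed, use a closed tour from (F1) for each color, and apply (W1) and Jensen's inequality. The lower bound also holds for every $f_L$, since
\[\norm{G_i}+W(\partial G_i-\partial(\phi_i\one_Q))\ge W(\partial(\phi_i\one_Q))\ge|\phi_i|\,|Q|,\]
as a linear test function shows.

Fix $L$ and a grid of cubes of side $L$, in any orientation. The grid cubes contained in $[0,L']^d$ leave a volume $O(LL'^{\,d-1})$ uncovered. Take the union of near-optimal solutions in these cubes. Apply Lemma~\ref{lem:repair}, with $h$ equal to the number of these cubes plus the number of uncovered points. By (W1), the uncovered volume adds $o(L'^{\,d})$ to the transport terms. The Poisson process is invariant under rigid motions, so for every rotation $\sigma$,
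\[\limsup_{L'\to\infty}f_{L'}(\rho_0,z)\le f_L\big(\rho_0,(\sigma\phi_i,q_i)_i\big)+CL^{1-d}.\]
Taking $\sigma$ to be the identity and the limit inferior over $L$ shows that $f$ exists. General $\sigma$ gives (a). Part (b) follows from \eqref{eq:smooth}, \eqref{eq:state}, and Jensen's inequality, after coupling the two Poisson processes so that one contains the other.

For one color and zero flux, $F(X,Q,(0,1))=\tsp(X)$. One inequality is immediate. For the other, balance the network using (W2) and shortcut an Euler circuit. Now (F3), scaling, and the bound (F1) give $f(\rho_0,(0,1))=\beta\rho_0^{1-1/d}$.

For convexity, let $L'$ be a multiple of $2L$, and tile $[0,L']^d$ by cubes of side $L$. Use the fluxes $t_1\e_1$ and $t_2\e_1$ in alternate layers along the second coordinate. The sum of the prescribed boundaries differs from that of the constant flux $\frac12(t_1+t_2)\e_1$ only on two facets of the large cube. Moving mass by distance $L$ on these facets shows that the difference has transport norm $O(LL'^{\,d-1})$. The argument above now gives midpoint convexity, and convexity follows by continuity. \qed

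\subsection{Proof of Lemma~\ref{lem:law}}

Part (a) is the strong law of large numbers. Fix $Q$ and a rational state $z$. For each $n$, take either the partition of $Q$ consisting of $Q$ alone, or its partition into $L$-cells for a fixed $L$. Let $\ell_n$ be the side of the parts $Y$, and put $\Sigma(X):=\sum_YF(X\cap Y,Y,sz)$. By \eqref{eq:smooth} and H\"older's inequality,
\begin{equation}\label{eq:Sigma}
|\Sigma(X)-\Sigma(X')|\le C|Q|^{1/d}\,|(X\triangle X')\cap Q|^{1-1/d}.
\end{equation}

We deduce concentration as in Rhee~\cite{Rhee93}. McDiarmid's inequality~\cite{McD} has the following standard consequence. If a set of $n$-tuples has probability at least $1/2$ under a product measure, then a random tuple is within Hamming distance $\eta n$ of it, except with probability $O(e^{-\eta^2n/2})$. Apply this to the sets where $\Sigma(V_n)$ is at most, and at least, its median. By \eqref{eq:Sigma}, the deviation from the median is at most $C\eta^{1-1/d}s$ except with exponentially small probability, and it is always at most $Cs$. By the Borel--Cantelli lemma, $\Sigma(V_n)-\E\Sigma(V_n)=o(s)$ almost surely.

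Let $\cE$ be the event that this holds for all of the countably many choices above, together with (a) and (F3).

For any $\rho_0\ge0$, we can couple $V_n\cap Q$ with a Poisson process $X$ of intensity $n\rho_0$ in $Q$ so that
\[\E|(V_n\cap Q)\triangle X|\le n\,|\mu-\rho_0\,dx|(Q)+\sqrt n.\]
To do so, first replace $n$ by a Poisson number of mean $n$, and then couple the two Poisson processes through the minimum of their intensities. Scaling space by $N$ shows that $\E\Sigma(X)=s|Q|f_{N\ell_n}(\rho_0,z)$. So, by \eqref{eq:Sigma}, on $\cE$ we have
\begin{equation}\label{eq:law}
\limsup_n\Big|\frac{\Sigma(V_n)}s-|Q|f_{N\ell_n}(\rho_0,z)\Big|\le C\,\err(Q,\rho_0).
\end{equation}
The partition with one part gives (b) for rational states. It extends to all states by \eqref{eq:state} and Lemma~\ref{lem:f}(b).

For (c), divide $Q$ into dyadic cubes $Q'$ of side $2^{-j}$, and let $\rho_{Q'}$ be the mean of $\rho$ on $Q'$. Apply \eqref{eq:law} to the $L$-cells of each $Q'$, and let $L\to\infty$. The left side of (c) is then at most
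\[\sum_{Q'}|Q'|f(\rho_{Q'},z)+C\sum_{Q'}\err(Q',\rho_{Q'}).\]
As $j\to\infty$, the first sum tends to $\int_Qf(\rho,z)\,dx$ by Lemma~\ref{lem:f}(b). The second sum is the integral over $Q$ of the step function $\big(|\mu-\rho_{Q'}dx|(Q')/|Q'|\big)^{1-1/d}$. This function tends to zero almost everywhere, by differentiation of measures, and it is bounded in $L^{d/(d-1)}$. Hence its integral tends to zero. \qed

\end{document}
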